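\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\tFH}{\widetilde{FH}}
\newcommand{\tSH}{\widetilde{SH}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}

\title{Viterbo's isomorphism without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the action filtered form of Viterbo's isomorphism, between the Floer homology of a cotangent disc bundle and the homology of the free loop space, to every open subset $U$ of the cotangent bundle of a closed manifold. The first part treats arbitrary compact fiberwise convex sets. The second part removes convexity. We cover $U$ by a sequence of convex sets, cut loops into $n$ arcs, and measure the $i$-th arc with the $i$-th set. As $n\to\infty$, the resulting homology groups converge to the symplectic homology of $U$ in every action window. This gives in particular an exact loop space formula for all fiberwise star-shaped domains. In general no bounded number of arcs is enough.
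\end{abstract}

\tableofcontents

\section{Introduction}

Let $N$ be a closed manifold and $\Lambda N$ its free loop space. Viterbo \cite{V2} showed that the Floer cohomology of the disc bundle $DT^*N$ is the cohomology of $\Lambda N$. Other proofs are due to Salamon and Weber \cite{SW} and to Abbondandolo and Schwarz \cite{AS1}. The isomorphism has since been corrected for signs \cite{Kr,AS2}, matched with string topology \cite{Ab}, and lifted to DG coefficients \cite{BDHO} and to spectra \cite{Kr,Bl}.

The shape of a domain is recorded by the action filtration. For Riemannian and Finsler disc bundles this filtration corresponds to length \cite{AS1,We,GX}, and Irie \cite{Ir} proved such a statement for all compact fiberwise convex subsets of $T^*\R^d$. These results depend on the Legendre transform, hence on convexity. A non-convex star-shaped domain is usually squeezed between two disc bundles, which determines its filtration only up to a multiplicative constant \cite{MS,FP}. An exact description of another kind, as the Hochschild cohomology of a category of sheaves, was found by Kuo, Shende and Zhang \cite{KSZ}.

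Section \ref{convex} extends Irie's theorem to closed manifolds. Section \ref{general} contains our main result, Theorem \ref{main}, which is an exact loop space formula for \emph{every} open subset of $T^*N$. For a star-shaped domain $W$ and $0<a<b$ outside its period spectrum, it reads
$$
SH_k(W;a,b)\simeq \varprojlim_n H_{k+n-1}\bigl(\Lambda_{[n]}^b;\Lambda_{[n]}^a,\Delta_1,\dots,\Delta_n\bigr).
$$
Here the interior of $W$ is written as a union of convex sets $C_1,C_2,\dots$, each listed infinitely often. The space $\Lambda^c_{[n]}$ consists of loops made of $n$ arcs, of total length less than $c$ when the $i$-th arc is measured by $C_i$. The subspace $\Delta_i$ is where the $i$-th arc is constant. We do not treat products or the $S^1$-equivariant half of Viterbo's theorem.

Several ideas are borrowed. Auxiliary finite dimensional variables, and deformations that fix the critical values, come from \cite[\S2]{V2}. Semicontinuous Hamiltonians appear in the work of Groman \cite{Gr}. Lemma \ref{stable} is a relative of the Mayer--Vietoris property of Varolgunes \cite{Va} and of the use of a Lagrange multiplier in \cite{CFO}. Descent in \cite{Va} is proved for Poisson commuting sets. Ours need not commute, and the price is that they must be repeated infinitely often, as in von Neumann's method of alternating projections.

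\section{Floer homology of a convex set is loop space homology}\label{convex}

Fix a metric on $N$ and real numbers $a<b$. Loops are of class $W^{1,2}$ on $S^1=\R/\Z$. For a function $f$ we write $f^c=\{f<c\}$. Coefficients are in $\Z/2$. If $N$ is oriented they may instead be in any commutative ring, and chains on loop spaces are then twisted by the local system obtained by evaluating $w_2(N)$ on tori.

Let $Q$ be a closed Riemannian manifold. A smooth function $H$ on $S^1\times T^*Q$ is \emph{admissible} if $H-|p|^2$ is bounded together with its first two derivatives. For loops $x$ in $T^*Q$ and $\gamma$ in $Q$, put
$$
A_H(x)=\int_x p\,dq-\int_0^1H(t,x)\,dt,\qquad
S_H(\gamma)=\int_0^1\sup_{p}\bigl(p\cdot\dot\gamma-H(t,\gamma,p)\bigr)\,dt .
$$
The set $\Spec H$ of critical values of $A_H$ is closed, bounded below and of measure zero. If it misses $a$ and $b$, let $FH_*(H)=FH_*(H;a,b)$ be the Floer homology in the window $(a,b)$. We use the following facts.

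\begin{itemize}
\item[(F1)] For $H\le H'$ there are functorial \emph{monotone maps} $FH_*(H)\to FH_*(H')$. If $H'=H+c$ with $c$ constant, this is the map $FH_*(H;a,b)\to FH_*(H;a+c,b+c)$. It is then an isomorphism if $\Spec H$ misses $[a,a+c]\cup[b,b+c]$, and zero if $c\ge b-a$.
\item[(F2)] The filtered Floer complex of $H_1\oplus H_2$ on $T^*(Q_1\times Q_2)$ is the tensor product of the two complexes, compatibly with monotone maps.
\item[(F3)] If $H$ is nondegenerate and $\partial_p^2H$ is uniformly positive, there is an isomorphism $H_*(S_H^b,S_H^a)\to FH_*(H)$. It carries inclusions of sublevel sets to monotone maps, and cross products to tensor products.
\end{itemize}
The first two facts are standard. The isomorphism in (F3) is \cite[Theorem 3.1]{AS1}; see \cite{AS2} for the signs and \cite{APS} for non-orientable $Q$. Its two compatibilities are checked in the Appendix.

Let $\cH$ be the set of smooth $H$ on $S^1\times T^*N$ for which $H-|p|^2$ depends only on $t$ outside a compact set. For a closed set $X$, let $\chi_X$ be $0$ on $X$ and $+\infty$ elsewhere.

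\begin{defn}
Let $K:S^1\times T^*N\to(-\infty,+\infty]$ be lower semicontinuous and equal to $+\infty$ outside a compact set. We set
$$FH_*(K)=\varinjlim FH_*(H),$$
the limit being over $H\in\cH$ with $H<K$ and $a,b\notin\Spec H$. For compact $X$, the group $SH_*(X;a,b)=FH_*(\chi_X)$ is the symplectic homology of $X$ in the window $[a,b)$, as in \cite{V1,Ir}.
\end{defn}

The condition on the spectrum can always be met by adding a small constant, and we shall not repeat it. By Dini's argument, an increasing sequence $H_j<K$ is cofinal if $H_j-|p|^2\to K-|p|^2$ pointwise on the fiberwise one-point compactification of $T^*N$.

Call $C\subset T^*N$ \emph{convex} if it meets each fiber in a convex, possibly empty, set. For compact $C$ and a path $\gamma$ in $N$, put
$$
\ell_C(\gamma)=\int\max\{p\cdot\dot\gamma(t)\mid p\in C\cap T^*_{\gamma(t)}N\}\,dt\in[-\infty,+\infty),
$$
where $\max\emptyset=-\infty$.

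\begin{Theo}\label{convexthm}
For every compact convex $C\subset T^*N$,
$$SH_*(C;a,b)\simeq H_*(\ell_C^b,\ell_C^a).$$
\end{Theo}

For $C=DT^*N$, $a\le0$ and $b\to\infty$, this is Viterbo's isomorphism in homology. We prove a version with parameters, since the next section needs it. We begin with the usual deformation principle.

\begin{Lem}\label{deform}
Let $H_s$, $s\in[0,1]$, be admissible and depend continuously on $s$ for the uniform distance. Suppose that the closure of $\bigcup_s\Spec H_s$ misses $a$ and $b$. Then the path determines an isomorphism $FH_*(H_0)\simeq FH_*(H_1)$. For two such paths $H_s\le H'_s$, these isomorphisms commute with the monotone maps. For a nondecreasing path, the isomorphism is the monotone map.
\end{Lem}

\begin{proof}
Choose $\eta>0$ so that all the spectra are more than $3\eta$ away from $a$ and $b$. If $|H_s-H_{s'}|\le\eta$, then
$$H_s-\eta\le H_{s'}\le H_s+\eta\le H_{s'}+2\eta .$$
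By (F1), the composite of any two consecutive monotone maps here is an isomorphism. So all three maps are isomorphisms. We identify $FH_*(H_s)$ with $FH_*(H_{s'})$ through $FH_*(H_s+\eta)$ and compose along a subdivision of $[0,1]$. Independence of the choices and the second assertion follow from functoriality. For the third, compare with the constant path $H_0$.
\end{proof}

Let $\T=\R/2\Z$ and $P=\T^n$. Let $\cH(P)$ be the set of smooth functions $H(t,x,\theta)$ on $S^1\times T^*N\times P$ for which $H-|p|^2$ depends only on $(t,\theta)$ outside a compact set. Now $A_H$ and $S_H$ are functions of a loop and a point $\theta\in P$. A critical point of $A_H$ is a periodic orbit of $H(\cdot,\cdot,\theta)$ along which $\int_0^1\partial_\theta H\,dt=0$. We again write $\Spec H$ for the set of critical values.

To define Floer homology we move $P$ into the base. Let $\sigma$ be the momentum dual to $\theta$ and let $k(\sigma)=\sum k_i(\sigma_i)$. Each $k_i$ is smooth, even, convex, zero on $[-R,R]$, and equal to $\sigma_i^2$ plus a constant near infinity. Its Legendre transform $k_i^*$ is even, vanishes at $0$, and has slope at least $R$ on $(0,\infty)$. The Hamiltonian $H+k$ is admissible on $T^*(N\times P)$, and its orbits satisfy
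$$\dot\theta_i=k_i'(\sigma_i),\qquad \dot\sigma_i=-\partial_{\theta_i}H.$$

Take $R>\sup|\partial_\theta H|$. The periodic orbits with $\theta$ constant project onto the critical points of $A_H$, with the same action. If some $\theta_i$ is not constant, then $|\sigma_i|>R$ at some time. So $\sigma_i$ never changes sign, and $\theta_i$ winds around $\T$. The action is then at least
$$\int_0^1k_i^*(\dot\theta_i)\,dt+\inf(p\,\partial_pH-H)\ge 2R+\inf(p\,\partial_pH-H).$$
Hence, for large $R$, the sets $\Spec(H+k)$ and $\Spec H$ agree below $b+1$.

We put $FH_*(H)=FH_*(H+k)$ for large $R$. Any two choices of $k$ lie above a third, so Lemma \ref{deform} identifies the resulting groups canonically. Property (F1) carries over to $\cH(P)$, and so does Lemma \ref{deform} for linear paths. We then define $FH_*(K)$ for lower semicontinuous $K(t,x,\theta)$ by the same direct limit as before.

\begin{Prop}\label{param}
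Let $K(t,x,\theta)$ be lower semicontinuous, convex in $p$, and equal to $+\infty$ outside a compact set. Then the sets $S_K^c\subset\Lambda N\times P$ are open, and
$$FH_*(K)\simeq H_*(S_K^b,S_K^a).$$
Monotone maps correspond to inclusions of sublevel sets.
\end{Prop}

\begin{proof}
First, (F3) extends to every admissible $H$ that is convex in $p$. Write $H=|p|^2+h$. Then $H$ is the increasing uniform limit of the uniformly convex functions $H-\frac1j(h+\sup|h|+1)$, and we may perturb these to be nondegenerate. On the Floer side the limit is given by Lemma \ref{deform}. On the other side we have increasing unions of open sets, with which singular homology commutes.

Next let $H\in\cH(P)$ be convex in $p$, and consider $S_{H+k}$ on $\Lambda(N\times P)$. For large $R$, the loop $\theta(\cdot)$ is contractible whenever $S_{H+k}<b$. Contract it linearly to $\theta(0)$. This lowers $\int k_i^*(\dot\theta_i)$ at a rate of at least $R\int|\dot\theta_i|$. It changes the remaining term at a rate of at most $\sup|\partial_\theta H|\sum_i\int|\dot\theta_i|$. So $S^c_{H+k}$ deformation retracts onto $S_H^c$ for $c\le b$. This gives $FH_*(H)\simeq H_*(S_H^b,S_H^a)$, naturally in $H$.

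We now show that convex functions are cofinal below $K$. Let $H<K$, and suppose $K=+\infty$ for $|p|>R_0$. Given a point $z$, there is an affine function on its fiber which is less than $K$ and exceeds $H$ at $z$. Extend it to a smooth fiberwise affine function $f$. The set $\{f\ge K\}$ is compact and misses that fiber. So we obtain $f<K$ everywhere, without changing $f(z)$, by subtracting a function of $(t,q,\theta)$. The maximum of finitely many such functions exceeds $H$ on $\{|p|\le R_0+1\}$. Add to the list a convex radial function in $\cH$ that is less than $\min K$ for $|p|\le R_0$ and exceeds $H$ for $|p|\ge R_0+1$. A regularized maximum of the list is a convex element of $\cH(P)$ between $H$ and $K$.

Finally, take a cofinal increasing sequence of convex $H_j$. Their Legendre transforms decrease pointwise to that of $K$, because for fixed $v$ the superlevel sets of $p\mapsto p\cdot v-H_j$ are compact and nested. By monotone convergence $S_{H_j}$ decreases to $S_K$. So $S_K^c$ is the increasing union of the open sets $S^c_{H_j}$, and we pass to the limit.
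\end{proof}

Theorem \ref{convexthm} is the case $K=\chi_C$ with no parameters. We also need to know the effect of an idle parameter.

\begin{Lem}\label{idle}
Let $B\subset\T$ be a point or a closed interval, and regard $\chi_B$ as a function of a new parameter. For every $K$ there is an isomorphism
$$\Sigma:FH_*(K)\to FH_{*+1}(K+\chi_B),$$
natural in $K$ and $B$. If $K$ is convex in $p$, it is the cross product with the fundamental class $[\T]$.
\end{Lem}

\begin{proof}
Consider sums $H+V$ with $H<K$, where $V<\chi_B$ is a Morse function on $\T$ with two critical points. These sums are cofinal. Let $-\delta$ and $m$ be the critical values of $V$.

Perturb the new summand $k_{n+1}$, keeping it even, so that it is strictly convex with second derivative at most $\varepsilon$ on $[-R,R]$. On an orbit of $V+k_{n+1}$ that does not wind, both $\sigma$ and $\dot\sigma$ vanish somewhere. Thus $|\sigma|<R$ and
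$$\|\dot\theta\|_\infty\le\varepsilon\|\sigma\|_\infty\le\varepsilon\|\ddot\sigma\|_\infty\le\varepsilon\|V''\|_\infty\|\dot\theta\|_\infty .$$
For small $\varepsilon$ the orbit is therefore constant. Winding orbits have action as large as we wish. So only two generators matter, of actions $\delta$ and $-m$. By (F3) they represent $[\T]$ and the point class, and monotone maps preserve them. Now (F2) gives a natural splitting
$$FH_{*+1}(H+V)=FH_*(H-\delta)\oplus FH_{*+1}(H+m).$$
In the limit $\delta\to0$ and $m\to\infty$. The first summand tends to $FH_*(K)$, and the second tends to zero by (F1). The last assertion follows from the product rule in (F3).
\end{proof}

\section{The isomorphism of $\tSH_*(U)$ and the homology of broken loops}\label{general}

Choose $\varrho>0$ below the injectivity radius, so small that radial contraction in balls of radius $\varrho$ does not increase lengths. Let $K$ be a bounded lower semicontinuous function with compact support on $S^1\times T^*N$. Choose $D=\{|p|\le R_0\}$ containing the support in its interior, with $R_0\varrho>b+1$. We put
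$$\tFH_*(K)=FH_*(K+\chi_D).$$

A cofinal family below $K+\chi_D$ is given by the functions
\begin{equation}\label{approx}
H'+\mu-\delta .
\end{equation}
Here $H'\le K$ is smooth and supported in the interior of $D$, the function $\mu\in\cH$ is radial, convex and zero on $D$, and $\delta>0$. A nonconstant orbit outside $D$ has action at least $|p|\mu'-\mu\ge R_0\mu'\ge R_0\varrho$. By Lemma \ref{deform}, $\tFH_*(K)$ is therefore independent of $D$.

\begin{defn}
For an open set $U\subset T^*N$, let $\tSH_*(U;a,b)$ be the inverse system of the groups $\tFH_*(K)$, where $K\le0$ has compact support in $S^1\times U$.
\end{defn}

Smooth $K$ are cofinal. The inverse limit is thus the symplectic homology defined by Hamiltonians supported in $U$, as in \cite{BPS,CFO}. We compare inverse systems as pro-modules. Recall that a morphism of pro-modules is an isomorphism if and only if it induces a bijection on $\varinjlim\operatorname{Hom}(-,E)$ for every module $E$. It then induces an isomorphism of the inverse limits.

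A \emph{convex cover} of $U$ is a sequence $C_1,C_2,\dots$ of compact convex subsets of $U$ such that each point of $U$ has a neighbourhood contained in infinitely many $C_i$. Every open set has one: take countably many small coordinate boxes and list each of them infinitely often.

Let $J_i=(2^{-i},2^{1-i})\subset S^1$ and $[n]=\{1,\dots,n\}$. For $I\subset[n]$, let $\Lambda_I$ be the space of loops that are constant on each component of the complement of $\bigcup_{i\in I}J_i$. In particular $\Lambda_\emptyset=N$. Put
$$\Lambda_I^c=\Bigl\{\gamma\in\Lambda_I\ \Big|\ \sum_{i\in I}\ell_{C_i}(\gamma|_{J_i})<c\Bigr\}.$$
A constant arc has length $0$ or $-\infty$, so there are inclusions $\iota_i:\Lambda_I^c\to\Lambda^c_{I\cup\{i\}}$. Writing $\sC_*$ for singular chains, we define the \emph{complex of broken loops} by
$$
\sB_k(n)=\bigoplus_{I\subset[n]}\sC_{k+|I|}(\Lambda_I^b,\Lambda_I^a),\qquad
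d\xi=\partial\xi+\sum_{i\notin I}(-1)^{|\xi|+\#\{j<i\,\mid\, j\notin I\}}\iota_i\xi .
$$
Here $\xi$ lies in the summand $I$ and has singular degree $|\xi|$. Killing the summands with $n+1\in I$ gives a chain map $\sB(n+1)\to\sB(n)$.

\begin{Theo}\label{main}
Let $U$ be any open subset of $T^*N$ and $(C_i)$ any convex cover of $U$. For all $a<b$ there is an isomorphism of pro-modules
$$\tSH_*(U;a,b)\simeq\bigl(H_*(\sB(n))\bigr)_{n\ge1},$$
compatible with raising $a$ and $b$. In particular the two inverse limits are isomorphic.
\end{Theo}

Let $W$ be a star-shaped domain, that is, a compact neighbourhood of the zero section whose boundary is smooth and transverse to the radial vector field. Its interior has a convex cover by sets containing the zero section: take the fiberwise convex hulls of the zero section and small boxes. Fix such a cover. Let $\Delta_i\subset\Lambda^b_{[n]}$ consist of the loops that are constant on $J_i$. We write $H_*(X;X_0,\dots,X_n)$ for the homology of $\sC_*(X)/\sum_i\sC_*(X_i)$.

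\begin{Cor}\label{star}
Use field coefficients, and suppose that $0<a<b$ are not periods of closed Reeb orbits on $\partial W$. Then
$$SH_k(W;a,b)\simeq\varprojlim_n H_{k+n-1}\bigl(\Lambda_{[n]}^b;\Lambda^a_{[n]},\Delta_1,\dots,\Delta_n\bigr).$$
\end{Cor}

\begin{proof}
For such $a$ and $b$, the two definitions of symplectic homology of a Liouville domain are related by
$$SH_k(W;a,b)\simeq\varprojlim\tSH_{k-1}(\operatorname{int}W;a,b);$$
see \cite[\S2]{CFO}. Since the $C_i$ have no empty fibers, $\Lambda^c_I=\Lambda_I\cap\Lambda^c_{[n]}$. A singular simplex of $\Lambda^b_{[n]}$ not contained in $\Lambda^a_{[n]}$ thus occurs exactly in the summands $I\supset I_0$, for some $I_0$. These occurrences span a complex that is acyclic for the $\iota_i$, unless $I_0=[n]$. Filtering by singular degree, we find
$$H_k(\sB(n))\simeq H_{k+n}\bigl(\Lambda_{[n]}^b;\Lambda^a_{[n]},\Delta_1,\dots,\Delta_n\bigr),$$
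and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
The limit over $n$ cannot be avoided when $\dim N\ge2$. Take a closed Reeb orbit $z$ on the unit cosphere bundle. Multiply the contact form by $e^f$, where $f=df=0$ along $z$ and the transverse Hessian of $f$ is large and definite. For one choice of sign, $z$ acquires negative mean index. After a small perturbation we get a nondegenerate star-shaped domain. Over $\Z/2$, the $j$-th iterate of $z$ gives a nonzero class in a small window around its action, and the degree of this class tends linearly to $-\infty$. Now $\sB(n)$ vanishes in degrees below $-n$. So the number of arcs must grow at least linearly with $b$. For the same reason, no formula by pairs of spaces with a fixed shift in degree holds for all windows.
\end{rem}

We prove Theorem \ref{main} by three lemmata. Choose smooth functions $\beta_i\ge0$ on $S^1$, positive exactly on $J_i$, with integral $1$. For $M>0$ put
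$$G_{n,M}(t,x)=-M\sum_{i\le n}\beta_i(t)\,\mathbf 1_{C_i}(x).$$
These Hamiltonians use only one convex set at a time, so in general they are far from cofinal. They nevertheless compute $\tSH_*$.

\begin{Lem}\label{descent}
The natural morphism $\tSH_*(U;a,b)\to\bigl(\tFH_*(G_{n,M})\bigr)_{n,M}$ is an isomorphism.
\end{Lem}

\begin{proof}
Call a downward directed family of Hamiltonians \emph{sufficient} if the morphism from $\tSH_*(U;a,b)$ to its system of groups $\tFH_*$ is an isomorphism. Fix $K=G_{n,M}$. We shall find a sufficient sequence $K=K_0\ge K_1\ge\cdots$ in which each term lies above some $G_{n',M'}$.

This is enough. Indeed, apply $\varinjlim\operatorname{Hom}(-,E)$ to the morphism in the statement. Surjectivity follows from the existence of one such sequence. A homomorphism on $\tFH_*(K)$ that becomes zero in the full system becomes zero on some $\tFH_*(K_j)$, hence on some $\tFH_*(G_{n',M'})$. This gives injectivity.

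We use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $T^s\le 0$, $s\in[0,1]$, be a smooth family of Hamiltonians supported in a compact subset of $U$. Suppose the time one map of $H'+T^s$ is independent of $s$ whenever $H'=-M\sum_{i\le n}\beta_i\rho_i$, with cutoff functions $\rho_i$ supported close enough to $C_i$. Then $\tFH_*(K+T^0)\simeq\tFH_*(K+T^1)$. These isomorphisms commute with the monotone maps between two such families $T^s\le \bar T^s$. They also commute with the maps from $\tFH_*(G)$, for $G$ below all the $K+T^s$.
\end{itemize}
To see this, let $\phi$ be the common time one map. The action of the trajectory of $H'+T^s$ starting at $x$, as a function of $x$, is the unique compactly supported primitive of $\phi^*(p\,dq)-p\,dq$. So the spectrum of $H'+T^s+\mu-\delta$ does not depend on $s$. Apply Lemma \ref{deform} and pass to the limit over the functions \eqref{approx}.

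Let $g\le0$ range over the smooth autonomous functions with compact support in $U$ that are constant near $C_1\cup\dots\cup C_n$. The family $K+g$ is cofinal, hence sufficient. Let $\beta\ge0$ be smooth and supported in $(0,2^{-n})$, with integral $1$. The flows of $g$ and $H'$ commute, so $(*)$ applies to $T^s=(1-s+s\beta)g$. Thus the family $K+\beta g$ is sufficient.

Now let $g_1,g_2,\dots\le0$ be smooth autonomous functions, with $g_r$ supported in $C_{i_r}$ and $n<i_1<i_2<\cdots$. Let $\phi_r^u$ be the flow of $g_r$, and put
$$\alpha_r^s(t)=\int_0^t\bigl((1-s)\beta_{i_r}+s\beta\bigr).$$
The isotopy $\phi_1^{\alpha_1^s(t)}\circ\dots\circ\phi_j^{\alpha_j^s(t)}$ is generated by
$$
T_j^s(t,\cdot)=\sum_{r\le j}\dot\alpha_r^s(t)\;g_r\circ\phi_{r-1}^{-\alpha^s_{r-1}(t)}\circ\dots\circ\phi_1^{-\alpha^s_1(t)} .
$$
It stops at time $2^{-n}$, before $H'$ starts to act, and its end point does not depend on $s$. Moreover $T^s_{j+1}\le T^s_j$. By $(*)$, the sequence $K+T_j^0$ is sufficient if $K+T_j^1$ is.

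For $r'<r$, the interval $J_{i_{r'}}$ comes after $J_{i_r}$. Hence $T_j^0=\sum_{r\le j}\beta_{i_r}g_r$, and $K_j=K+T_j^0$ lies above some $G_{n',M'}$. At the other end,
$$
T_j^1(t,x)=\beta(t)\,\Gamma_j\Bigl(\int_0^t\beta,\;x\Bigr),\qquad
\Gamma_j(u,\cdot)=\sum_{r\le j}g_r\circ\phi_{r-1}^{-u}\circ\dots\circ\phi_1^{-u}.
$$
Suppose $\Gamma_j\to-\infty$ uniformly on compact subsets of $[0,1]\times U$. Then the families $K+T_j^1$ and $K+\beta g$ are mutually cofinal, and we are done.

It remains to choose the $g_r$ with this property. Suppose $g_1,\dots,g_j$ have been chosen, and let a compact set $X\subset U$ and a number $L>0$ be given. The points
$$y=\phi_j^{-u}\circ\dots\circ\phi_1^{-u}(x),\qquad (u,x)\in[0,1]\times X,$$
form a compact subset $Y$ of $U$. Choose smooth $f_1,\dots,f_m\le0$, each with support contained in infinitely many $C_i$, such that $f=\sum f_l$ is less than $-L-1$ on $Y$. Extend the sequence by $\nu$ copies of the block $f_1/\nu,\dots,f_m/\nu$. The definition of a convex cover provides increasing indices $i_r$ for the new terms.

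This adds to $\Gamma_j(u,x)$ the quantity
$$\frac1\nu\sum_{h=0}^{\nu-1}\sum_{l=1}^m f_l(y_{h,l}),$$
where the $y_{h,l}$ are the successive points of the Lie--Trotter scheme for the flow of $-f$, started at $y$ with step $u/\nu$. Uniformly in $u$ and $y$, the point $y_{h,l}$ is within $O(1/\nu)$ of $\phi_f^{-uh/\nu}(y)$. Since $f$ is constant along its own flow, the added quantity is $f(y)+O(1/\nu)$. For large $\nu$ it is less than $-L$. We repeat this step, with $X$ exhausting $U$ and $L\to\infty$.
\end{proof}

The Hamiltonian $G_{n,M}$ is not convex, but $-M\mathbf 1_{C_i}$ is the minimum over $\theta\in[0,1]$ of the convex functions
$$
\kappa_i(x,\theta)=\begin{cases}0&\text{if }\theta=0,\\ \chi_{C_i}(x)&\text{if }0<\theta<1,\\ \chi_{C_i}(x)-M&\text{if }\theta=1.\end{cases}
$$
With the convention $0\cdot\infty=0$, define
$$K_{n,M}(t,x,\theta)=\chi_D(x)+\sum_{i\le n}\beta_i(t)\,\kappa_i(x,\theta_i)\qquad\text{for }\theta\in[0,1]^n,$$
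and let $K_{n,M}=+\infty$ for the other $\theta\in\T^n$. This function is lower semicontinuous and convex in $p$.

\begin{Lem}\label{stable}
The monotone map $FH_*(G_{n,M}+\chi_D+\chi_{[0,1]^n})\to FH_*(K_{n,M})$ is an isomorphism.
\end{Lem}

\begin{proof}
Choose smooth functions as follows.
\begin{itemize}
\item The functions $\rho_i^\pm:T^*N\to[0,1]$ have disjoint supports. We have $\rho_i^-=1$ on $C_i$, and $\rho_i^+=1$ outside a compact subset of the interior of $D$.
\item The function $\varphi_-:\T\to[0,1]$ is supported in $[-\frac13,1]$, and $\varphi_-'<0$ on $[0,1)$.
\item The function $\varphi_+:\T\to[0,\infty)$ is supported in $[0,\frac43]$, and $\varphi_+'>0$ on $(0,1]$.
\item The function $V:\T\to[0,\infty)$ vanishes on $[0,1]$. On $[-\frac13,0]$ it satisfies $V'\le0$ and $V'+M\varphi_-'<0$. On $[1,\frac43]$ it satisfies $V'\ge0$ and $V'+\varphi_+'>0$.
\end{itemize}
The conditions on $V$ can be met because $\varphi_-'(0)<0<\varphi_+'(1)$. Put
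$$e_i(x,\theta_i)=M\rho_i^-(x)\varphi_-(\theta_i)+\rho_i^+(x)\varphi_+(\theta_i)\ge0,$$
and, with $\mu$ and $\delta$ as in \eqref{approx},
$$H_s=\mu-\delta+\sum_{i\le n}\Bigl(V(\theta_i)+\beta_i(t)\bigl(-M\rho_i^-+s\,e_i\bigr)\Bigr),\qquad s\in[0,1].$$

Since $\varphi_+(0)=\varphi_-(1)=0$, we have
$$H_0<G_{n,M}+\chi_D+\chi_{[0,1]^n},\qquad H_1<K_{n,M}.$$
Let $\rho_i^-\downarrow\mathbf 1_{C_i}$, $\rho_i^+\uparrow1-\mathbf 1_{C_i}$ and $\delta\downarrow0$. Let also $\varphi_-\uparrow1$ on $[0,1)$ and $\varphi_+\uparrow\infty$ on $(0,1]$. On the compact set $S^1\times D\times[0,1]^n$, the functions $H_0$ and $H_1$ then increase to these two upper bounds. Outside any neighbourhood of that set they can be made as large as we wish, by choosing $\mu$ and $V$ last. So $H_0$ and $H_1$ are simultaneously cofinal. By Lemma \ref{deform}, it suffices to prove that $\Spec H_s\subset\Spec H_0$ for $s>0$.

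Let $(x,\theta)$ be a critical point of $A_{H_s}$. The functions $\rho_i^-$, $\rho_i^+$ and $\mu$ Poisson commute, so $\rho_i^\pm(x(t))$ are constant for $t\in J_i$. Criticality in $\theta_i$ therefore reads
\begin{equation}\label{crit}
s\,\partial_{\theta_i}e_i(x(t),\theta_i)+V'(\theta_i)=0\qquad(t\in J_i).
\end{equation}
If $\rho_i^-\varphi_->0$ at $(x(t),\theta_i)$, then $\rho_i^+=0$ there and $\theta_i\in[-\frac13,1)$. Our choices then make the left side of \eqref{crit} negative. If $\rho_i^+\varphi_+>0$, they make it positive. Hence $e_i(x(t),\theta_i)=0$ for $t\in J_i$. As $e_i\ge0$, its differential vanishes there too.

So $H_s$ and $H_0$ agree to first order along $(x,\theta)$. This pair is thus a critical point of $A_{H_0}$, with the same critical value.
\end{proof}

The last step is topological. Write $S_{n,M}$ for $S_{K_{n,M}}$. For $\gamma\in\Lambda N$, let $L_I(\gamma)$ be its length measured by $\ell_{C_i}$ on $J_i$ for $i\in I$, and by $\ell_D$ on the rest of the circle. The function $L_I$ decreases as $I$ grows, and $\Lambda_I^c=\Lambda_I\cap L_I^c$. Outside $[0,1]^n$ we have $S_{n,M}=-\infty$, and for $\theta\in[0,1]^n$
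$$S_{n,M}(\gamma,\theta)=L_{\{i\,\mid\,\theta_i>0\}}(\gamma)+M\,\#\{i\mid\theta_i=1\}.$$

Let $\square_I\subset\T^n$ be the cube on which $\theta_i=\frac12$ for $i\in I$ and $|\theta_i|\le\frac12$ for $i\notin I$. Its faces $\theta_i=-\frac12$ lie where $S_{n,M}=-\infty$. Therefore $\xi\mapsto\xi\times\square_I$ defines a chain map
\begin{equation}\label{cube}
\sB_k(n)\to\sC_{k+n}(S^b_{n,M},S^a_{n,M}).
\end{equation}

\begin{Lem}\label{top}
For fixed $n$, the maps \eqref{cube} induce an isomorphism from $H_k(\sB(n))$ to the pro-module $\bigl(H_{k+n}(S^b_{n,M},S^a_{n,M})\bigr)_M$.
\end{Lem}

\begin{proof}
Let $Z^c$ be the part of $S^c_{n,M}$ where no $\theta_i$ equals $1$, that is, where $\theta\in(-1,1)^n$. It is open and independent of $M$. If $M'\ge M+b-a$, then $S^b_{n,M'}\subset Z^b\cup S^a_{n,M}$. So the transition map from $M'$ to $M$ factors through
$$H_*(Z^b\cup S^a_{n,M},S^a_{n,M})\simeq H_*(Z^b,Z^a),$$
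where we used excision. The first map in this factorization is a left inverse to the map induced by the inclusion of $(Z^b,Z^a)$. Hence the pro-module is isomorphic to $H_*(Z^b,Z^a)$.

Let $\widehat\sB$ be defined like $\sB(n)$, with $L_I^c$ in place of $\Lambda_I^c$. We claim that $\xi\mapsto\xi\times\square_I$ is a quasi-isomorphism from $\widehat\sB_*$ to $\sC_{*+n}(Z^b,Z^a)$. Let $Z_-$ be the subset of $\Lambda N\times(-1,1)^n$ where some $\theta_i$ is negative. Let $Z^c_j$ be the union of $Z_-$ and the points of $Z^c$ with at least $j$ positive coordinates $\theta_i$. These are open sets, with $Z^c_0=Z^c$ and $Z^c_{n+1}=Z_-$, and
$$Z^c_j\setminus Z^c_{j+1}=\coprod_{|I|=j}L_I^c\times(0,1)^I\times\{0\}.$$
The pieces on the right have disjoint open neighbourhoods in $Z_j^c$, namely
$$L_I^c\times\{\theta\mid \theta_i>0\text{ and }|\theta_l|<\theta_i\text{ for all }i\in I,\ l\notin I\}.$$
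Each is a trivial disc bundle of rank $n-j$ over its piece. By excision, the product with the cubes $\square_I$ gives an isomorphism
$$\bigoplus_{|I|=j}H_*(L_I^c)\to H_{*+n-j}(Z_j^c,Z^c_{j+1}).$$
The five lemma, applied first in $j$ and then to the levels $c=a,b$, proves the claim.

It remains to see that $\Lambda_I^c\subset L_I^c$ is a homotopy equivalence for $c\le b$. For $I=\emptyset$, the loops in $L_I^c$ have length less than $\varrho$, and we contract them radially to $\gamma(0)$.

For $I\ne\emptyset$, let $\tau_1$ be the monotone circle map of degree one that collapses each component of the complement of $\bigcup_{i\in I}J_i$ to its left end point and is affine on each $J_i$, $i\in I$. Let $\tau_s$ be the linear homotopy from the identity to $\tau_1$. Then $\tau_s(J_i)\supset J_i$ for $i\in I$. Since $\ell_{C_i}\le\ell_D$, we get $L_I(\gamma\circ \tau_s)\le L_I(\gamma)$. The homotopy $\gamma\mapsto\gamma\circ \tau_s$ is continuous in $W^{1,2}$, preserves $\Lambda_I$, and ends in $\Lambda_I$.
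\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{idle} $n$ times, then Lemma \ref{stable} and Proposition \ref{param}. We obtain isomorphisms
$$\Phi_{n,M}:\tFH_k(G_{n,M})\to FH_{k+n}(K_{n,M})\simeq H_{k+n}(S^b_{n,M},S^a_{n,M}).$$
Both $\Phi_{n,M}$ and \eqref{cube} commute with changes of $M$, of $D$ and of the window.

To pass from $n+1$ to $n$, note that $K_{n+1,M}\le K_{n,M}+\chi_{\{0\}}(\theta_{n+1})$. Compose the corresponding monotone map with $\Sigma^{-1}$ to get
$$\pi:H_{k+n+1}(S^b_{n+1,M},S^a_{n+1,M})\to H_{k+n}(S^b_{n,M},S^a_{n,M}).$$
Since $\Sigma$ is natural in $K$ and $B$, the isomorphisms $\Phi$ identify $\pi$ with the monotone map $\tFH_k(G_{n+1,M})\to\tFH_k(G_{n,M})$.

The Lagrangian action of $K_{n,M}+\chi_{\{0\}}$ is $-\infty$ wherever $\theta_{n+1}\neq0$. So $\pi$ kills $\xi\times\square_I$ if $n+1\in I$. If $n+1\notin I$, the last factor $[-\frac12,\frac12]$ of $\square_I$ represents $[\T]$ in $H_1(\T,\T\setminus\{0\})$, and $\pi$ removes this factor. Thus \eqref{cube} intertwines $\pi$ with the projection $\sB(n+1)\to\sB(n)$.

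Lemma \ref{top} now identifies the pro-module $\bigl(\tFH_k(G_{n,M})\bigr)_{n,M}$ with $\bigl(H_k(\sB(n))\bigr)_n$. Lemma \ref{descent} identifies it with $\tSH_k(U;a,b)$.
\end{proof}

\section{Appendix}

We check the two compatibilities in (F3). These are standard cobordism arguments, which use the transversality, $L^\infty$ estimates and gluing of \cite{AS1}.

Let $W^u(\gamma)$ be the unstable manifold of a critical point $\gamma$ for a Morse--Smale negative pseudo-gradient of $S_H$. The isomorphism is induced by a chain map $\Theta_H$ from the Morse complex to the Floer complex. It counts rigid solutions $u:[0,\infty)\times S^1\to T^*Q$ of Floer's equation whose boundary loop $u_0$ projects to a loop $\bar u_0\in W^u(\gamma)$. It respects the filtrations because $A_H(u_0)\le S_H(\bar u_0)$.

\emph{Monotone maps.} Let $H\le H'$. Let $H_s$, $s\in\R$, be a nondecreasing family of convex combinations, equal to $H$ for $s\le0$ and to $H'$ for $s\ge1$. For $r\ge-1$, consider half-cylinders that solve Floer's equation for $H_{s-r}$, satisfy $\bar u_0\in W^u(\gamma)$, and tend to an orbit $x'$ of $H'$. Their energy $E(u)$ satisfies
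$$A_{H'}(x')+E(u)\le A_{H_{-r}}(u_0)\le A_H(u_0)\le S_H(\bar u_0)\le S_H(\gamma).$$
As $r\to\infty$ they break into a solution counted by $\Theta_H$ and a continuation cylinder. At $r=-1$ they solve the equation for $H'$.

We continue the family from $r=-1$ by keeping this equation and changing the boundary condition. We require $\bar u_0$ to lie in the image of $W^u(\gamma)$ under the time $r'\ge0$ negative pseudo-gradient flow of $S_{H'}$. Then
$$A_{H'}(x')+E(u)\le S_{H'}(\bar u_0)\le S_H(\gamma),$$
since $S_{H'}\le S_H$. As $r'\to\infty$ these solutions break into a point of $W^u(\gamma)\cap W^s(\gamma')$, for a critical point $\gamma'$ of $S_{H'}$, and a solution counted by $\Theta_{H'}$. Counting such intersection points gives the Morse theoretic form of the inclusion of sublevel sets.

The rigid elements of the whole family thus define a chain homotopy between the two composites. The two energy estimates give the bounds needed for compactness, and show that this homotopy respects the filtrations.

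\emph{Products.} For $H_1\oplus H_2$, use the product almost complex structure and the product pseudo-gradient. Unstable manifolds and half-cylinders are then products, and they are regular when their factors are. A rigid half-cylinder is a pair of rigid half-cylinders, so $\Theta_{H_1\oplus H_2}=\Theta_{H_1}\otimes\Theta_{H_2}$. Finally, the product of unstable manifolds represents the cross product.

\end{document}
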